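\documentclass[10pt, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{paralist}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}[definition]{Assumption}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{thm}[definition]{Theorem}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\BB{\mathbb{B}}
\newcommand\cP{\mathcal{P}}
\newcommand\cH{\mathcal{H}}
\newcommand\cF{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{abstract}
We consider the heat-bath dynamics of the Ising chain with couplings $|x-y|^{-\alpha}$, $1<\alpha<2$, in the oscillating field $h_0\cos\omega t$. For $0<h_0<2$ and low temperature, we prove that a dynamic phase transition takes place as the frequency varies. At high frequency there are two periodic states with opposite, non-zero mean magnetization, whereas at low frequency the periodic state is unique. The high-frequency statement follows from a stability theorem for Dyson's phase transition within a class of attractive, spin-flip symmetric dynamics. This theorem requires neither reversibility nor any knowledge of an invariant measure. Its proof is a multiscale analysis of domain walls, whose mean motion vanishes by symmetry and whose response to a weak force is bounded from below on all scales.
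\end{abstract}

\title[Dynamic phase transition]{Dynamic phase transition of the Dyson chain in an oscillating field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec:intro}

This paper deals with ferromagnets that are kept out of equilibrium by a \emph{time-periodic field}. Our model case is the \emph{Dyson chain}, in which a configuration $\sigma\in\{-1,1\}^\Z$ generates the local fields
\begin{equation}\label{eq:field}
m_x(\sigma):=\sum_{y\in\Z}J_{x-y}\,\sigma(y),\qquad J_0=0,\qquad J_z=|z|^{-\alpha}\ \text{ for }z\neq0,\qquad 1<\alpha<2.
\end{equation}
Every site is updated at rate one. An update of $x$ at time $t$ produces the value $+1$ with probability $p_t(m_x(\sigma))$, and $-1$ otherwise. The \emph{heat-bath rule} at inverse temperature $\beta$, in a field of amplitude $h_0$ and frequency $\omega$, is
\begin{equation}\label{eq:bath}
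p_t(m)=\tfrac12\big[1+\tanh\big(\beta(m+h_0\cos\omega t)\big)\big].
\end{equation}
A \emph{periodic state} is a $2\pi/\omega$-periodic family $\mu=(\mu_t)_{t\in\R}$ of probability measures which evolves according to this dynamics. Its \emph{dynamic order parameter} is
\[
Q(\mu):=\frac{\omega}{2\pi}\int_0^{2\pi/\omega}\mu_t(\sigma(0))\dd t .
\]
Since the work of Tom\'e and de Oliveira \cite{TO}, kinetic Ising ferromagnets have been expected to undergo a \emph{dynamic phase transition}: $Q$ should vanish under slow driving, and the symmetry should be broken spontaneously under fast driving. We confirm this for the Dyson chain.

\begin{thm}[Dynamic phase transition]\label{thm:dpt}
Let $1<\alpha<2$ and $0<h_0<2$. There are $c,\beta_0>0$ such that the dynamics \eqref{eq:field}--\eqref{eq:bath} has the following properties for every $\beta\ge\beta_0$.
\begin{enumerate}[(a)]
\item For every $\omega\ge e^{-c\beta}$ there are translation invariant periodic states $\mu^+$ and $\mu^-$ with
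\[
\pm\mu^\pm_t(\sigma(0))\ge1-e^{-c\beta}\qquad\text{for all }t\in\R,
\]
and $Q(\mu^+)=-Q(\mu^-)>0$.
\item There is $\omega_0>0$, depending on $\beta$, such that for $0<\omega\le\omega_0$ there is exactly one periodic state $\mu$. It satisfies $Q(\mu)=0$, and expectations of local functions approach those of $\mu_t$ exponentially fast, uniformly in the initial configuration.
\end{enumerate}
\end{thm}

Part (a) belongs to a more general question, namely whether phase coexistence survives a non-reversible change of the dynamics that respects the spin-flip symmetry. To formulate our answer, we put
\begin{equation}\label{eq:const}
s:=\alpha-1,\qquad B:=\Big\lceil\frac{100}{s(1-s)}\Big\rceil,\qquad A:=10B,\qquad K:=A^{12},
\end{equation}
fix $b\in(0,2)$, and consider rules that are controlled by one large integer $\Lambda$.

\begin{assumption}[Properties of $p$]\label{ass}
The function $(t,m)\mapsto p_t(m)\in[0,1]$ is measurable, and:
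\begin{enumerate}[({p}1)]
\item Each $p_t$ is non-decreasing and $\Lambda$-Lipschitz.
\item There is $\vartheta\in(0,\Lambda]$ such that $p_{t+\vartheta}(m)=1-p_t(-m)$ for all $t$ and $m$.
\item $p_t(-b)\le\Lambda^{-2K}$ for all $t$.
\item The smallest difference quotient $\kappa(t)$ of $p_t$ on $[-1/\Lambda,1/\Lambda]$ satisfies $\frac1\vartheta\int_0^\vartheta\kappa(t)\dd t\ge1/\Lambda$.
\end{enumerate}
\end{assumption}

\begin{thm}[Stability of the ordered phase]\label{thm:abstract}
Let $1<\alpha<2$ and $0<b<2$. There is $\Lambda_0$ with the following property. If Assumption \ref{ass} holds with some $\Lambda\ge\Lambda_0$, then the process started from $\sigma\equiv1$ satisfies
\[
\PP(\sigma_t(x)=-1)\le1/\Lambda
\]
at all sites and all later times. The same is true with the signs exchanged.
\end{thm}

Autonomous rules are allowed. Examples are the time average of \eqref{eq:bath}, which corresponds to infinite frequency, and the zero-field heat bath with a small additional probability of making an error.

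The dynamic phase transition was found in \cite{TO} for the mean-field equation. For lattice models it is supported by extensive simulations, see \cite{CA,KWRN,SRN}. We know of no published proof for a heat-bath dynamics on $\Z^d$. The difficulty is that no formula for the periodic states is available, so that the equilibrium arguments of Dyson \cite{Dyson} and of Fr\"ohlich and Spencer \cite{FS} do not apply. On physical grounds, Grinstein, Jayaprakash and He \cite{GJH} predicted Ising behaviour for symmetric non-reversible dynamics. Crawford and De Roeck \cite{CDR} proved that the uniqueness regime of Glauber dynamics is stable under non-reversible perturbations, and noted that coexistence is more delicate. Toom's theorem \cite{Toom} gives coexistence for rules that erode droplets at a linear speed, and Ding and Huang \cite{DH} treat the noisy majority vote on trees. In our setting a wall has zero mean speed, and the geometry gives no help. The corresponding problem for nearest-neighbour rules on $\Z^2$ is discussed in \cite[Section 2.4.4]{Ponselet}. We do not treat that problem, nor the case $\alpha=2$, and we do not claim that there is a single critical frequency.

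Our proof follows the picture, familiar from \cite{LC}, that the walls of a droplet of size $w$ attract each other with a force of order $w^{-s}$. This force is far weaker than both the driving and the thermal noise, so their effects on a wall must be shown to cancel on every scale. We obtain the cancellation from (p2), after showing that a wall stays thin and forgets its surroundings. We then prove that one additional step of the wall advances its expected later position by at least $1/2$. The organization of errors into sparse sets goes back to G\'acs \cite{Gacs}. Space-time multiscale schemes for phase ordering were developed by Fontes, Schonmann and Sidoravicius \cite{FSS} at zero temperature, and by Gheissari and Sly \cite{GS} for reversible dynamics. Tracing discrepancies backwards is in the spirit of \cite{BM,LS}.

Section \ref{sec:prelim} contains the graphical construction, the scales and an estimate for paths of discrepancies, whose proof is deferred to Appendix \ref{app}. Theorem \ref{thm:abstract} is proved in Section \ref{sec:abstract}. In Section \ref{sec:freq} we return to the oscillating field and prove Theorem \ref{thm:dpt}.

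\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, constants $C$ depend only on $\alpha$ and $b$, and $\Lambda$ is large in terms of these. Spatial intervals are subsets of $\Z$, and $\BB(x,r):=[x-r,x+r]$. The $r$-neighbourhood of $\Sigma\subset\Z$ is denoted by $\Sigma^r$. Integer parts are suppressed where they play no role.

\subsection{Graphical construction}

The \emph{marks} are the points $(x,t,U)$ of a Poisson process of unit intensity on $\Z\times\R\times[0,1]$, with filtration $(\cF_t)$. A right-continuous family $(\sigma_t)$ is a \emph{solution} in a space-time region if its spins there change only at marks, and
\[
\sigma_t(x)=1\quad\Longleftrightarrow\quad U\le p_t(m_x(\sigma_{t-}))
\]
at each mark in the region. It is a \emph{supersolution} if only the implication from right to left is required. Nothing is assumed outside the region. A supersolution on a finite interval dominates the solution with the same initial values and all exterior spins frozen at $-1$.

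As the interval increases to $\Z$, the solutions with frozen exterior $+1$ and $-1$ converge monotonically. By (p1), the summability of $J$ and Gronwall's lemma, the two limits agree. Hence the solution on $\Z$ is pathwise unique, order preserving and Feller. Its law is invariant under translations and reflections. By (p2), reversing all spins amounts to a time shift by $\vartheta$. Every statement below therefore also holds after a reflection or a change of signs.

\subsection{Scales and sparse sets}

With the constants \eqref{eq:const}, let
\[
T_0:=\Lambda,\qquad T_{k+1}:=T_k^A,\qquad R_k:=T_k^2,\qquad w_k:=T_k^B,\qquad W_k:=T_{k+8},\qquad q:=2A,\qquad\gamma:=s/4.
\]
Note that $\gamma A\ge250$.

\begin{definition}[Sparse sets]
Only the empty set is \emph{$0$-sparse}. A set $S\subset\Z$ is \emph{$(k+1)$-sparse} if, for every interval $I$ of at most $R_{k+1}$ sites, $S\cap I$ becomes $k$-sparse after the removal of $q$ intervals of at most $w_k^2$ sites. A configuration is \emph{$k$-positive} on a set if its minus sites in that set form a $k$-sparse set. The term \emph{$k$-negative} is defined likewise.
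\end{definition}

Subsets of $k$-sparse sets are $k$-sparse and $(k+1)$-sparse. Being $k$-sparse can be tested on intervals of $R_k$ sites. Thus $k$-positivity on two intervals passes to their union if they overlap in, or are separated by, at least $R_k$ sites. Finally, a $k$-sparse set occupies a fraction of at most
\begin{equation}\label{eq:density}
\sum_{j<k}2q\,w_j^2/R_{j+1}\le1/\Lambda
\end{equation}
of any interval with at least $R_k$ sites. This follows by induction, on cutting the interval into pieces of length between $R_k/2$ and $R_k$.

\subsection{Paths of discrepancies}

Let $Y$ and $Z$ be adapted solutions driven by the same marks, and let $D_t:=\{x:Y_t(x)>Z_t(x)\}$. By (p1), a mark $(x,t,U)$ results in $x\in D_t$ only if $U$ lies in a predictable interval of length at most
\begin{equation}\label{eq:arrow}
2\Lambda\sum_{y\in D_{t-}}J_{x-y}.
\end{equation}
Distribute this interval among the sites $y\in D_{t-}$, nearest sites first, giving the length $2\Lambda J_{x-y}$ to $y$ until nothing is left. If $U$ falls into the part of $y$, draw an \emph{arrow} from $(x,t)$ to $(y,t)$. Arrows from $x$ to $y$ have conditional intensity at most $2\Lambda J_{x-y}$, and no two arrows are simultaneous.

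A \emph{path} runs backwards in time at fixed sites and may jump along arrows. From each discrepancy starts a path that consists of discrepancies: go back to the last mark at the current site, follow its arrow, and repeat.

A \emph{square} of level $j\ge1$ is a set $\BB(x,R_j)\times[n-R_j,n+R_j]$ with $x,n\in\Z$. A random family of squares is \emph{rare} if any pairwise disjoint squares of levels $j_1,\dots,j_n$ all belong to it with probability at most $\prod_iT_{j_i}^{-K/(2A)}$. The union of the squares of two rare families, which need not be independent of each other or of the arrows, is called \emph{dust}. A \emph{dust path} is a path that lies in the dust, except possibly for its first and last point.

\begin{lemma}[Dust paths]\label{lem:path}
Let $\rho\ge3$. The probability that a given cell $\{x\}\times[n,n+1]$ contains the first point of a dust path
\begin{enumerate}[(i)]
\item of duration at least $\rho$ is at most $\Lambda^2\rho^{-A^8}$;
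\item of spatial displacement at least $\rho$ is at most $\Lambda^2\rho^{-\gamma}$;
\item of spatial displacement at least $A^5\rho$, with no arrow longer than $\rho$, is at most $\Lambda^2\rho^{-A^4}$.
\end{enumerate}
Moreover, there is $\pi_\rho:\Z\to[0,\infty)$, depending only on $\alpha,\Lambda,\rho$, with $\sum_z\pi_\rho(z)\le\Lambda^2\rho^{-A^8}$ and
\begin{equation}\label{eq:pathcond}
\PP\big(E,\text{ a dust path leads from }(x,\rho)\text{ to }(y,0)\big)\le\PP(E)^{1-\gamma}\,\pi_\rho(x-y)\qquad\text{for all }E\in\cF_0.
\end{equation}
\end{lemma}

\section{Abstract time-periodic spin dynamics}\label{sec:abstract}

Assumption \ref{ass} is in force throughout this section.

\subsection{Inductive hypotheses}

Given $x$, $t$ and $u\ge t$, consider all supersolutions on $\BB(x,R_k)\times[t,u]$ that are $k$-positive on $\BB(x,R_k)$ at time $t$. Let $S(u)$ be the set of sites in $\BB(x,R_k/2)$ at which at least one of them equals $-1$ at time $u$. We define the \emph{persistence} and \emph{healing} events
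\begin{align*}
\cP_k(x,t)&:=\{S(u)\text{ is $k$-sparse for all }u\in[t+T_k,t+2T_k]\},\\
\cH_k(x,t)&:=\{S(u)\text{ is $(k-1)$-sparse for all }u\in[t+T_k,t+2T_k]\},\qquad k\ge1.
\end{align*}
In $\cP_0(x,t)$ we include all $u\in[t,t+2T_0]$. These events depend only on the marks in the box $\BB(x,R_k)\times[t,t+2T_k]$. The first inductive hypothesis is
\begin{equation}\tag{I$_k$}
\PP(\cP_j(x,t)^c)\le T_j^{-K}\quad(0\le j\le k),\qquad\PP(\cH_j(x,t)^c)\le T_j^{-K/(2A)}\quad(1\le j\le k),\qquad\text{for all }x,t.
\end{equation}
Under (I$_k$), the squares of level $j\le k$ at whose centre $\cH_j$ fails form a rare family. The sign-reversed events give a second one. These two families make up the dust in this section.

\begin{lemma}[Persistence and covering]\label{lem:pers}~
\begin{enumerate}[(a)]
\item Let $\sigma$ be a supersolution on an interval $I$ that is $k$-positive on $I$ at time $t$. Let $u\ge t+T_k$, and suppose that $\cP_k(y,t+iT_k)$ holds for $y\in I$ and $0\le iT_k\le u-t-T_k$. Then $\sigma_u$ is $k$-positive on $I$ shortened by $T_k(u-t)$ at both ends.
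\item Let $\sigma$ be a supersolution that is $k$-positive on $\BB(x,R_k)$ during $[u-3T_k,u]$. If $\sigma_u(x)=-1$, then $(x,u)$ lies in a square of some level $j\le k$ at whose centre $\cH_j$ fails.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use $\lfloor(u-t)/T_k\rfloor$ steps, the last of which has length in $[T_k,2T_k)$. Each step loses at most $R_k$ sites at either end. Part (b) is void for $k=0$. For $k\ge1$, put $n_j:=\lfloor u\rfloor-T_1-\dots-T_j$. If $\cH_k(x,n_k),\dots,\cH_1(x,n_1)$ all hold, they successively yield $\sigma_u(x)=1$.
\end{proof}

We refer to (a) as \emph{persistence}. If (I$_k$) holds and $|I|,u-t\le T_{k+9}$, the events needed for it hold with probability at least $1-1/T_{k+11}$.

A configuration has a \emph{$(j,v,W)$-front} at $a$ if it is $j$-positive on $[a-W,a-v]$ and $j$-negative on $(a+v,a+W]$. Put $v_0:=0$ and $v_j:=T_{j+1}$ for $j\ge1$. A \emph{$j$-front} is a $(j,v_j,W_j)$-front, and a \emph{thin $j$-front} is a $(j,v_j/10,3W_j)$-front. The \emph{step} is the configuration that equals $+1$ for $x\le0$ and $-1$ for $x>0$. The second inductive hypothesis, (F$_j$), consists of two assertions about solutions on $\Z$.
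\begin{enumerate}[(1)]
\item Start from the step at time $t$. With probability at least $1-1/T_{j+6}$, there is at every time $u\in[t+T_j,t+T_{j+3}]$ a thin $j$-front within distance $T_j^5(u-t)$ of the origin.
\item Start from any configuration with a $(j,2T_{j+2},4W_j)$-front at $a$. With probability at least $1-1/T_{j+1}$, there is after time $T_{j+2}^3$ a thin $j$-front within distance $T_{j+2}^4$ of $a$.
\end{enumerate}

\subsection{The lowest level}

The \emph{reference walk} $V$ jumps from $y$ to $y+1$ at marks $(y+1,u,U)$ with $U\le p_u(0)$, and from $y$ to $y-1$ at marks $(y,u,U)$ with $U>p_u(0)$.

\begin{lemma}[Level zero]\label{lem:zero}
Let a solution have a $(0,0,W)$-front at $a$ at time $t$, where $W_0\le W\le4W_0$, and let $V_t=a$. With probability at least $1-1/T_7$, the solution has a $(0,0,W-T_6)$-front at $V_u$ for all $u\in[t,t+T_4]$. Moreover, \textup{(I$_0$)} and \textup{(F$_0$)} hold.
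\end{lemma}

\begin{proof}
Call a mark \emph{thermal} if $U$ is within $\Lambda^{-2K}$ of $0$ or $1$. At an interior site of a run of at least $\Lambda$ plus spins, one has $m_x\ge2J_1-C\Lambda^{-s}\ge b$. By (p2) and (p3), only thermal marks can flip such a site. The same applies to minus runs. Without thermal marks, long runs therefore shrink only at their ends, each at rate at most one. This gives $\PP(\cP_0^c)\le CT_0^3\Lambda^{-2K}+e^{-T_0}$, and hence (I$_0$).

For the same reason a front of width zero keeps this width, and loses fewer than $T_6$ sites of its range by time $t+T_4$, except with probability $CW_0T_4\Lambda^{-2K}+e^{-T_4}$. The fields at the two sites next to the front are $O(W_0^{-s})$. So the front deviates from $V$ with probability at most $C\Lambda T_4W_0^{-s}$. This proves the first assertion. Together with a Poisson tail bound for $V$, it also proves (1) of (F$_0$).

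For (2), fill the middle part of the front once with minus spins and once with plus spins. The solution is squeezed between the two resulting solutions, whose fronts follow reference walks. Until these walks meet, their distance moves up and down by one at rate $p_u(0)+(1-p_u(0))=1$ each. Afterwards they stay together. They fail to meet within time $T_2^3$ with probability at most $CT_2^{-1/2}$.
\end{proof}

\subsection{Motion of a free front}

From now on we fix $k\ge0$, put
\[
k':=\max\{k-1,0\},\qquad L:=T_k^5,\qquad N:=T_{k+3},
\]
and assume (I$_k$) and (F$_j$) for all $j\le k'$. An event is \emph{negligible} if its probability is at most $CN^{-10}$.

The \emph{position} $X(\sigma)$ is the largest maximizer of $a\mapsto\sum_{-N<x\le a}\sigma(x)$ on $[-N,N]$. It is non-decreasing in $\sigma$. To compare two positions, it suffices that the configurations are ordered on the interval between them. If $\sigma$ has a $(j,v,W)$-front at $a\in[-N,N]$, then \eqref{eq:density} shows that
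\begin{equation}\label{eq:X}
|X(\sigma)-a|\le W\qquad\Longrightarrow\qquad|X(\sigma)-a|\le v+R_j,
\end{equation}
and even $X(\sigma)=a$ if $j=v=0$. We call $\sigma$ \emph{tame} if it has a $(j,v_j/2,2W_j)$-front at $X(\sigma)$ for every $j\le k'$.

\begin{lemma}[Shape of a free front]\label{lem:free}
Let $Y^0$ be the solution started from the step at time $t_0$, and write $X_u:=X(Y^0_u)$. Let $u,u'$ range over $[t_0+T_k,t_0+T_{k+2}]$.
\begin{enumerate}[(a)]
\item With probability at least $1-N^{-20}$, every $Y_u^0$ has a $k'$-front at $X_u$, and
\[
|X_u|\le2T_k(u-t_0),\qquad|X_u-X_{u'}|\le T_k^4\quad\text{whenever }|u-u'|\le2T_k^2 .
\]
\item For each $u\ge t_0+L$, the configuration $Y^0_u$ is tame with probability at least $1-1/\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F$_{k'}$) and \eqref{eq:X}, there is a $(k',v_{k'}/2,2W_{k'})$-front at $X_u$. The bounds on $X$ follow from persistence at level $k'$ and \eqref{eq:X}. For the first one, start at time $t_0$. For the second one, with $u\le u'$, start at the last time $t_0+iT_k\le u-T_k$.

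For (b), fix $j<k'$ and start from the thin $k'$-front at time $u-\sum_{i=j}^{k'-1}(T_{i+1}+T_{i+2}^3)\ge u-2T_k^3$. For $i=k'-1,\dots,j$, we turn a thin $(i+1)$-front at $a_{i+1}$ into a thin $i$-front at $a_i$. First, the events $\cH_{i+1}$ of both signs, at all sites within distance $5W_i$, produce an $(i,2T_{i+2},4W_i)$-front after time $T_{i+1}$. Then (2) of (F$_i$) applies and gives $|a_i-a_{i+1}|\le T_{i+2}^4$.

By persistence, the front of each level $i>j$ survives until time $u$ as an $(i,T_{i+1}^4,2W_i)$-front. We can therefore apply \eqref{eq:X} at the levels $k',\dots,j$ in turn, and find $|X_u-a_j|\le v_j/5$. This gives the required front of level $j$, with failure probability at most $C/T_{j+1}$. Now sum over $j$.
\end{proof}

Fix a terminal time $t_*$ and let $F(u,\sigma):=\EE[X(\sigma_{t_*})\mid\sigma_u=\sigma]$ for the solution on $\Z$. The next lemma says that the surroundings of a front have little effect on its expected future position.

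\begin{lemma}[Comparison of expected positions]\label{lem:comp}
Let $T_k^2\le t_*-u\le T_{k+2}$. If $\sigma$ and $\sigma'$ have $k'$-fronts at $a,a'\in\BB(0,N/4)$, then
\[
|F(u,\sigma)-F(u,\sigma')-(a-a')|\le L .
\]
If they have $j$-fronts at $a$ and $a'$ for all $j\le k'$, then $L$ can be replaced by $1/2$.
\end{lemma}

\begin{proof}
For $k=0$, both fronts follow reference walks by Lemma \ref{lem:zero}, and the claim follows. Let $k\ge1$. By symmetry it suffices to prove the upper bound. Put $j_0:=0$ under the stronger hypothesis, and $j_0:=k'$ otherwise. We measure time from $u$, and measure space from $a$ and $a'$, respectively.

The two solutions are coupled by means of a shift $r\ge0$, which is initially zero: a mark of $\sigma$ at $x$ is used by $\sigma'$ at $x-r$. Let $D:=\{x:\sigma(x)>\sigma'(x-r)\}$. Put $t_0:=0$, $t_j:=4T_j$ for $j\ge1$, and $c_j:=T_{j+1}^2$. Call $t_j$ \emph{clear} if $D\cap\BB(0,T_{j+6})$ is empty at that time. For $j_0\le j<k$, we keep the shift at time $t_j$ if $t_j$ is clear, and set $r:=3c_j$ if it is not. This choice is adapted, so each solution is still driven by Poisson marks. We claim that
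\begin{equation}\label{eq:clear}
\PP(t_{j+1}\text{ is not clear})\le1/T_{j+5},\qquad j_0\le j<k.
\end{equation}

Apply persistence at level $j$ to both initial fronts, and then Lemma \ref{lem:pers}(b). Except with probability $C/T_{j+11}$, during $[t_j,t_{j+1}]$ every point of $D\cap\BB(0,W_j/2)$ lies in dust or in the interval $[r-c_j,c_j]$. Indeed, a discrepancy to the right of this interval is a plus spin in a $j$-negative region of $\sigma$. One to the left is a minus spin in a $j$-positive region of $\sigma'$. The dust of $\sigma'$ is shifted by $r$ here. Since $r$ has at most $j+2$ possible values, we use Lemma \ref{lem:path} for each of them.

If $t_j$ is not clear, the interval $[r-c_j,c_j]$ is empty. If $t_j$ is clear, the first discrepancy in it starts a dust path that leaves $\BB(0,T_{j+6})$. By Lemma \ref{lem:path}(ii), this has probability at most $T_{j+2}T_{j+6}^{-\gamma}$. Barring this event, a discrepancy in $\BB(0,T_{j+7})$ at time $t_{j+1}$ starts a dust path of duration at least $T_{j+1}$ or of displacement at least $W_j/4$. This has probability at most $T_{j+7}^2(T_{j+9}^{-1}+T_{j+8}^{-\gamma})$, and \eqref{eq:clear} follows.

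After time $t_k$ the shift is kept. By persistence at level $k'$, both fronts remain inside $\BB(0,N/8)$ until the terminal time. If $t_k$ is clear, a first discrepancy in $\BB(0,N/4)$ starts a dust path that leaves $\BB(0,T_{k+6})$. Outside a negligible event, the shifted solutions are thus ordered on $\BB(0,N/4)$ at the terminal time. In the original coordinates, \eqref{eq:X} and the monotonicity of $X$ give
\[
X(\sigma_{t_*})-a\le X(\sigma'_{t_*})-a'+r .
\]
We always have $r\le3T_k^2$. If $j_0=0$, then $t_0$ is clear, and \eqref{eq:clear} yields $\EE r\le\sum_{j\ge1}3c_j/T_{j+4}\le1/4$. Since $|X|\le N$, taking expectations completes the proof.
\end{proof}

\subsection{Drift of a phase boundary}

For $w_k\le w\le8T_{k+2}$, put $\eta:=10^{-4}w^{-s}$ and let $\tau$ be the smallest multiple of $T_k$ with $\eta\tau\ge L^3$. Set
\[
\lambda:=\frac1{\tau L^2},\qquad\phi(y):=y-2\lambda y^2 .
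\]
By the choice of $B$, both $w^s$ and $w^{1-s}$ are at least $L^{20}$. Since $\kappa$ is $\vartheta$-periodic, we obtain
\begin{equation}\label{eq:scales}
\eta\le L^{-20},\qquad\tau L^{16}\le w,\qquad\lambda w\ge L^{14},\qquad\eta\int_t^{t+\tau}\kappa(u)\dd u\ge\frac{L^3}{2\Lambda}.
\end{equation}
The constant $M\ge10$ below depends only on $\alpha$ and is fixed in the proof.

\begin{lemma}[Drift estimate]\label{lem:drift}
Let $\sigma$ be an adapted solution on $\BB(a,W)\times[t,t+\tau]$ such that $\sigma_t$ is $k$-positive on $[a-W,a]$. Assume that either
\begin{enumerate}[(i)]
\item $W=W_k$, or
\item $W=Mw$, and $\sigma_t$ is also $k$-positive on $[a+6w,a+9w]$.
\end{enumerate}
Let $\xi$ be the largest $y\in[-\tau L,\tau L]$ for which $\sigma_{t+\tau}$ is $k$-positive on $[a-w,a+y]$, and $\xi:=-\tau L$ if there is none. Let $\chi_u$ be the event that $\sigma_{u-}$ has at least $w/9$ plus spins in $[a+w/8,a+10w]$. Then, conditionally on $\cF_t$,
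\begin{equation}\label{eq:drift}
\EE\phi(\xi)\ge\frac\eta4\int_t^{t+\tau}\kappa(u)\Big(\PP(\chi_u)-\frac14\Big)\dd u-L^2 .
\end{equation}
In case \textup{(ii)}, one has $\EE e^{-\lambda\xi}\le e^{-\lambda}$.
\end{lemma}

\begin{proof}
We condition on $\cF_t$ and translate space so that $a=L$.

\emph{Step 1: mean and variance of a free front.} For $t_0\in\{t,t+\vartheta\}$, start $Y^0$ from the step at time $t_0$, and let $t_*:=t_0+\tau-\vartheta$. By (p2), the map $\sigma\mapsto-\sigma(1-\,\cdot\,)$ carries the law of $Y^0_{t_*}$ for the first choice of $t_0$ to that for the second. It sends a front at $y$ to a front at $-y$. By Lemma \ref{lem:free}(a) and \eqref{eq:X}, the two values of $\EE X(Y^0_{t_*})$ add up to at least $-L$. We fix $t_0$ such that
\begin{equation}\label{eq:mean}
\EE X(Y^0_{t_*})\ge-L .
\end{equation}

Partition $[t_0,t_*]$ by times $u_n$ whose gaps lie in $[T_k^2,2T_k^2]$. By Lemmas \ref{lem:free}(a) and \ref{lem:comp}, outside a negligible event, the martingale $F(u_n,Y^0_{u_n})$ is within $L$ of $X(Y^0_{u_n})+F(u_n,\text{step})$. Each of its increments is then within $3L$ of a deterministic number. Therefore
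\begin{equation}\label{eq:var}
\operatorname{Var}X(Y^0_{t_*})\le C\tau L^2 .
\end{equation}

\emph{Step 2: a pushed front.} We define a process $Y\ge Y^0$ with the same initial condition. Call $u\in[t+2L,t+\tau-2L]$ \emph{active} if $\chi_u$ holds, $Y_{u-}$ is tame and $|X(Y_{u-})|\le\tau L/2$. At active times, and only at the site $x=X(Y_{u-})+1$, raise the threshold $\theta:=p_u(m_x(Y_{u-}))$ to $\theta':=\theta+\eta\kappa(u)$. All other updates are unchanged. A mark at that site with $\theta<U\le\theta'$ is a \emph{push}. Tameness gives $|m_x|\le CW_0^{-s}$, and thus
\[
\theta'\le p_u(m_x+\eta),\qquad\min\{\theta,1-\theta\}\ge\kappa(u)/(2\Lambda).
\]

Consider the measure under which $U$ has, at these marks, the density $\theta/\theta'$ on $[0,\theta']$ and $(1-\theta)/(1-\theta')$ on $(\theta',1]$. After a piecewise linear relabelling of $U$, the marks are again Poisson and $Y$ is an ordinary solution. So $Y$ has the law of $Y^0$ under this measure. Such marks occur at rate at most one, and each has $\chi^2$-divergence $(\theta'-\theta)^2/(\theta(1-\theta))\le4\Lambda^2\eta^2$. The density of $\PP$ with respect to the new measure therefore has second moment at most $\exp(4\Lambda^2\eta^2\tau)\le2$. By the Cauchy--Schwarz inequality,
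\[
\PP(Y\in\,\cdot\,)\le\sqrt{2\,\PP(Y^0\in\,\cdot\,)}.
\]
Consequently, $Y$ has the properties in Lemma \ref{lem:free}(a) outside a negligible event. By Lemma \ref{lem:free}(b), each $u\in[t+2L,t+\tau-2L]$ is active with probability at least $\PP(\chi_u)-1/4$.

A push turns a tame configuration with position $X$ into one that has $j$-fronts at $X+1$ for all $j\le k'$. By Lemma \ref{lem:comp}, it raises $F$ by at least $1/2$. We compare the processes that use only the first $n$ and the first $n-1$ pushes, apply the strong Markov property, and sum over $n$. For $\Delta:=X(Y_{t_*})-X(Y^0_{t_*})\ge0$, this gives
\begin{equation}\label{eq:gain}
\EE\Delta\ge\tfrac12\,\EE[\text{number of pushes}]\ge\frac\eta2\int_t^{t+\tau}\kappa(u)\Big(\PP(\chi_u)-\frac14\Big)\dd u-1 .
\end{equation}

\emph{Step 3: domination.} Let $D:=\{x:Y(x)>\sigma(x)\}$ and $I_0:=\BB(0,\tau L)$. We claim that, outside a negligible event,
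\begin{equation}\label{eq:dom}
D_u\cap I_0=\emptyset\qquad\text{for all }u\in[t+T_k^2,t+\tau].
\end{equation}
Suppose that $\chi_u$ holds and that $Y_{u-}$ is $k'$-negative on $[a+w/8,a+10w]$. By \eqref{eq:density}, $\sigma>Y$ at $w/10$ or more sites of this interval. Since $\frac w5(11w)^{-\alpha}\ge2\eta$, we have at time $u-$
\begin{equation}\label{eq:surplus}
m_x(Y)+2\eta\le m_x(\sigma)+2\sum_{y\in D}J_{x-y}\qquad\text{for }x\in\BB(a,w).
\end{equation}
This applies at every active time. Hence \eqref{eq:arrow} remains valid in spite of the pushes, and Lemma \ref{lem:path} is available.

Let $I_1:=\BB(a,T_{k+6})$ in case (i), and $I_1:=\BB(a,w)$ in case (ii). We discard negligible events. By persistence and Step 2, for $u\ge t+2T_k$ the configuration $\sigma_u$ is $k$-positive on $[a-W/2,L-T_k(u-t)]$, and $Y_u$ is $k'$-negative on $[3T_k(u-t),W_{k'}/2]$. Lemma \ref{lem:pers}(b) shows that $D\cap I_1$ lies in dust during $[t+5T_k,t+T_k^2]$, and that $D\cap I_1\setminus I_0$ lies in dust afterwards. So the first violation of \eqref{eq:dom} starts a dust path that lasts at least $T_k^2/2$ or leaves $I_1$. There are at most $N^2$ possible starting cells. The first alternative is negligible by Lemma \ref{lem:path}(i). In case (i), the second is negligible by Lemma \ref{lem:path}(ii).

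In case (ii), persistence shows that $\chi_u$ holds for all $u\ge t+T_k$. Thus \eqref{eq:surplus} holds along the entire path. Put $\rho:=w/(2A^5)\ge R_k$. The set $D\cap\BB(a,Mw/2)$ is covered by $I_0$ and two $k$-sparse sets, so it has at most $3\rho/\Lambda$ points in any interval of length $\rho$. For $x\in I_1$ we obtain
\[
2\sum_{y\in D,\ |y-x|>\rho}J_{x-y}\le C\Lambda^{-1}\rho^{-s}+C(Mw)^{-s}\le\eta,
\]
if first $M$ and then $\Lambda$ are chosen large. By \eqref{eq:surplus}, the sum in \eqref{eq:arrow} can then be restricted to $|y-x|\le\rho$, also at active times. As nearest sites are served first, the path has no arrow longer than $\rho$. To leave $I_1$ it must travel at least $w/2=A^5\rho$, which is negligible by Lemma \ref{lem:path}(iii). This proves \eqref{eq:dom}.

\emph{Step 4: conclusion.} Put $\zeta:=X(Y^0_{t_*})-2L$. Outside a negligible event, $\sigma_{t+\tau}$ is $k$-positive on $[a-w,a-T_k\tau]$ by persistence. By \eqref{eq:dom} and Step 2, it is also $k$-positive on $[-\tau L,X(Y_{t_*})-L]$. Hence $\xi\ge\zeta+\Delta$, and $|\zeta|,\Delta\le\tau L/2$. Since $\phi$ increases on $[-\tau L,\tau L]$,
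\[
\phi(\xi)\ge\zeta+\Delta-4\lambda\zeta^2-4\lambda\Delta^2\ge\zeta-4\lambda\zeta^2+\Delta/2 .
\]
By \eqref{eq:mean}, \eqref{eq:var} and $|\EE\zeta|\le\tau L$, we have $\EE[\zeta-4\lambda\zeta^2]\ge\EE\zeta-4|\EE\zeta|/L-C\ge-CL$. Together with \eqref{eq:gain}, this proves \eqref{eq:drift}.

In case (ii), $\PP(\chi_u)\ge3/4$ for $u\ge t+T_k$, so that $\EE\phi(\xi)\ge1$ by \eqref{eq:scales}. The last assertion follows from $e^{-y}\le1-y+y^2$ for $|y|\le1$.
\end{proof}

\subsection{Thinning and erosion}

The drift estimate has two consequences. The first is that a wide front becomes thin, whatever its middle part contains.

\begin{lemma}[Thinning of fronts]\label{lem:thin}
If $k\ge1$, then \textup{(F$_k$)} holds.
\end{lemma}

\begin{proof}
We track the right end $l$ of a $k$-positive interval and the left end $r$ of a $k$-negative interval. Their far ends start at distance $4W_k$ from the centre. By persistence they retreat at speed at most $T_k$, so both intervals remain longer than $W_k$.

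A \emph{round} with parameter $w$ starts with $r-l=w$ and proceeds in blocks of duration $\tau$. In each block we replace $(l,r)$ by $(l+\xi,r-\xi')$. Here $\xi$ is given by Lemma \ref{lem:drift}(i), and $\xi'$ by its reflected and sign-reversed version. The round ends when $r-l$ leaves $(w/2,2w)$. We stop altogether if one of the two intervals loses its property, which persistence excludes except with probability $C/T_{k+11}$.

At any time, $[l+w/8,l+3w/8]$ contains at least $w/9$ plus spins or at least $w/9$ minus spins. Thus the two probabilities $\PP(\chi_u)$ add up to at least one. From \eqref{eq:drift} and \eqref{eq:scales} we get $\EE[\phi(\xi)+\phi(\xi')]\ge1$, and therefore
\[
\EE e^{-\lambda(\xi+\xi')}\le1-\lambda\,\EE[\phi(\xi)+\phi(\xi')]\le e^{-\lambda}.
\]
So $\exp(\lambda(r-l+n))$ is a supermartingale in the block number $n$. Except with probability $2e^{-\lambda w/2}\le e^{-T_k}$, the round ends with $r-l\le w/2$ after at most $w$ blocks, hence within time $w^2$. We then enlarge $[l,r]$ symmetrically to the length $\max\{w/2,w_k\}$ and start the next round.

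For (1) we start with $w=w_k$. For (2) we start with $w=4T_{k+2}+1$ and reach the value $w_k$ within time $CT_{k+2}^2$. There are at most $T_{k+3}$ rounds. Once $w=w_k$, persistence bounds the width by $3w_k\le v_k/10$ also between the block times. Finally, the centre moves by at most $\tau L$ per block, that is, at speed at most $T_k^5$.
\end{proof}

The second consequence is that several droplets are eroded simultaneously.

\begin{lemma}[Erosion of droplets]\label{lem:erode}
Fix a time $t$, a number $w\in[w_k,w_k^3]$ and an interval $I$. Let $\Sigma\subset I$ consist of at most $4q$ points, at least $4Mw$ apart and at least $T_{k+1}^{3/2}$ from the ends of $I$. Write $I_u$ for $I$ shortened by $T_k(u-t)$ at both ends. Outside an event of probability $e^{-T_k}$, the following holds.

Let $u=t+iT_k\in(t,t+2T_{k+1}]$, and suppose that $\cP_k(y,t+i'T_k)$ holds for all $y\in I$ and $0\le i'<i$. Then every supersolution on $I$ that is $k$-positive on $I\setminus\Sigma^w$ at time $t$ is $k$-positive on $I_u\setminus\Sigma^{2w}$ at time $u$. If $u\ge t+w^2$, it is $k$-positive on all of $I_u$.
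\end{lemma}

\begin{proof}
At time $t+T_k$, take the pointwise minimum of all these supersolutions. Continue it as the solution $Z$ on $I$ with exterior frozen at $-1$. It suffices to treat $Z$. By the definition of $\cP_k$, it starts out $k$-positive on each component of $I_{t+T_k}\setminus\Sigma^{1.1w}$. We call these components \emph{gaps} and track their ends in blocks of duration $\tau$.

For $z\in\Sigma$, the right end of the gap to the left of $z$ evolves by
\[
a_0=z-1.1w,\qquad a_{n+1}=\min\{a_n+\xi_n,z+w\},
\]
with $\xi_n$ from Lemma \ref{lem:drift}. Left ends are treated by reflection, and the two outermost ends retreat at speed $T_k$. We stop at the first block time at which a gap is not $k$-positive or an end has retreated further than $1.6w$ from its point $z$. From then on we set $\xi_n:=1$.

Before we stop, all gaps are longer than $Mw$, and $[a_n+6w,a_n+9w]$ lies in the next gap. Hence case (ii) of Lemma \ref{lem:drift} applies. By Markov's inequality, any $n$ consecutive increments have a sum below $n-w/2$ with probability at most $e^{-\lambda w/2}$. We exclude this for all ends and all ranges of blocks, at a total cost of at most $e^{-T_k}$. Then
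\[
a_n\ge\min\{z-1.6w+n,\ z+w/2\}.
\]
As long as the events $\cP_k$ hold, persistence and the definition of $\xi_n$ keep the gaps $k$-positive, so we do not stop. After $3w$ blocks, neighbouring gaps overlap in at least $w$ sites. Between block times, an end loses at most $T_k\tau$ sites. Both claims now follow from \eqref{eq:scales}.
\end{proof}

\subsection{Stability of the ordered phase}

\begin{lemma}[Inductive step]\label{lem:step}
Hypothesis \textup{(I$_{k+1}$)} holds.
\end{lemma}

\begin{proof}
Fix $x$ and $t$, and divide $[t,t+2T_{k+1}]$ into steps of length $T_k$. Consider the events $\cP_k(y,t+iT_k)$ at the beginnings of these steps, with $y\in\BB(x,0.9R_{k+1})$. There are at most $T_{k+1}^4$ of them. The probability that $q+1$ of them with non-overlapping boxes fail is at most
\begin{equation}\label{eq:count}
\big(T_{k+1}^4T_k^{-K}\big)^{2A+1}\le\tfrac12T_{k+1}^{-K}.
\end{equation}
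Otherwise there is a set $\Sigma_*$ of at most $q$ sites such that all failures occur within distance $2R_k$ of $\Sigma_*$, and in at most $3q$ steps, which we call \emph{bad}. We also assume that the conclusion of Lemma \ref{lem:erode} holds for all step times, all integers $w$, and all $\Sigma\subset I\subset\BB(x,0.9R_{k+1})$ to which it applies. This costs at most $T_{k+1}^Ce^{-T_k}\le\frac12T_{k+1}^{-K}$. The rest of the argument is deterministic.

Let $\sigma$ be a supersolution that is $(k+1)$-positive on $\BB(x,R_{k+1})$ at time $t$. Cover $\BB(x,0.9R_{k+1})$ by two intervals of $R_{k+1}$ sites. We find a set $\Sigma\supset\Sigma_*$ of at most $4q$ points such that $\sigma_t$ is $k$-positive there outside $\Sigma^v$, with $v=w_k^2$. Choose an interval $I$ between $\BB(x,0.6R_{k+1})$ and $\BB(x,0.9R_{k+1})$ whose ends are at least $2T_{k+1}^{3/2}$ away from $\Sigma$, and discard the points outside $I$. In what follows, $I$ shrinks by at most $2T_kT_{k+1}$ at each end.

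In a bad step, persistence away from $\Sigma$ increases $v$ by at most $R_k$. At the beginning of a run of good steps we put $w:=v$. As long as two points are closer than $4Mw$, we omit one of them and multiply $w$ by $5M$. Then Lemma \ref{lem:erode} applies to the remaining points, and $v$ grows only by a constant factor during the run. As the number of runs is bounded, we always have $w\le Cw_k^2\le w_k^3$.

Within $[t,t+T_{k+1}/2]$ there is a stretch of good steps of duration $w_k^6$. At its end, $\sigma$ is $k$-positive on the entire interval. We restart the argument there with $\Sigma=\Sigma_*$ and $v=w_k$. Thus, at every later step time, $\sigma$ is $k$-positive on $\BB(x,0.55R_{k+1})\setminus\Sigma_*^{Cw_k}$. This set does not depend on $\sigma$.

Given $u\in[t+T_{k+1},t+2T_{k+1}]$, apply the events $\cP_k$ at the step time in $(u-2T_k,u-T_k]$. They show that the union of the minus sets of all these supersolutions at time $u$ is $k$-sparse on $\BB(x,R_{k+1}/2)\setminus\Sigma_*^{Cw_k+R_k}$. So $\cP_{k+1}(x,t)$ holds. If no event $\cP_k$ fails, then $\Sigma_*=\emptyset$ and $\cH_{k+1}(x,t)$ holds. Hence
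\[
\PP(\cH_{k+1}(x,t)^c)\le T_{k+1}^4T_k^{-K}+T_{k+1}^{-K}\le T_{k+1}^{-K/(2A)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abstract}]
Lemma \ref{lem:zero} gives (I$_0$) and (F$_0$). Lemmas \ref{lem:thin} and \ref{lem:step} then yield (I$_k$) and (F$_k$) for all $k$. Given $(x,t)$, put $n_j:=\lfloor t\rfloor-T_1-\dots-T_j$, and take $k$ so large that $n_k$ precedes the initial time. Our process dominates the solution started from $\sigma\equiv1$ at time $n_k$. The latter equals $+1$ at $(x,t)$ if $\cH_j(x,n_j)$ holds for $1\le j\le k$. Therefore
\[
\PP(\sigma_t(x)=-1)\le\sum_{j\ge1}T_j^{-K/(2A)}\le1/\Lambda.\qedhere
\]
\end{proof}

\section{The oscillating field}\label{sec:freq}

In this section, constants may also depend on $h_0$, and $\beta$ is large.

\subsection{High-frequency regime}

\begin{proof}[Proof of Theorem \ref{thm:dpt}(a)]
Put $b:=1+h_0/2$, $c:=(2-h_0)/(4K)$ and $\Lambda:=\lfloor e^{2c\beta}\rfloor\ge\beta$. The rule \eqref{eq:bath} is $\beta/2$-Lipschitz and satisfies (p2) with $\vartheta=\pi/\omega\le\Lambda$. Moreover, $p_t(-b)\le e^{-(2-h_0)\beta}\le\Lambda^{-2K}$. For a fraction of at least $1/(\pi\beta)$ of the time we have $|h_0\cos\omega t|\le1/\beta$, and then $\kappa(t)\ge\frac\beta2\cosh^{-2}(2)$. The mean of $\kappa$ is thus at least $1/100$, and Theorem \ref{thm:abstract} applies.

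Start the process from $\sigma\equiv\pm1$ and send the initial time to $-\infty$. The laws at time $t$ converge monotonically to measures $\mu_t^\pm$, which form translation invariant periodic states. They satisfy $\pm\mu_t^\pm(\sigma(0))\ge1-2/\Lambda$, and $\mu^-_{t+\vartheta}$ is the spin reversal of $\mu^+_t$.
\end{proof}

\subsection{Low-frequency regime}

Now let $\Lambda:=\lceil\beta\rceil$. By the same computation, the heat-bath rule in zero field satisfies Assumption \ref{ass} with $b=1$. The events $\cP_k$ and $\cH_k$ below refer to this rule.

Consider two ordered solutions for \eqref{eq:bath} that differ at time $t$ only at the origin. Let $g_{t,t'}(x)$ be the supremum, over all such pairs, of the probability that they differ at $(x,t')$. Put $G(t,t'):=\sum_xg_{t,t'}(x)$. By changing one spin at a time, any two ordered solutions are seen to satisfy
\begin{equation}\label{eq:influence}
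\PP(x\in D_{t'}\mid\cF_t)\le\sum_{y\in D_t}g_{t,t'}(x-y).
\end{equation}
In particular, $G(t,t'')\le G(t,t')\,G(t',t'')$. The first lemma adapts an argument from long-range percolation, cf.\ \cite{CD,Trapman}.

\begin{lemma}[Subexponential growth]\label{lem:growth}
For fixed $\beta$, one has $G(t,t+u)\le e^{o(u)}$ as $u\to\infty$, uniformly in $t$ and $\omega$.
\end{lemma}

\begin{proof}
Here $C$ may depend on $\beta$. By \eqref{eq:arrow}, $D$ is dominated by the set of sites reached from the origin along independent Poisson arrows of rates $2\Lambda J_{x-y}$. Let $n(u)$ be its expected size after time $u$. It is submultiplicative and at most $e^{Cu}$, so $n(u)=e^{(\delta+o(1))u}$ for some $\delta\ge0$.

For $u\ge1$, the expected number of time-ordered sequences of more than $Cu$ consecutive arrows from the origin is at most one. A shorter sequence that leads to $x$ contains an arrow of length at least $|x|/(Cu)$. Summing over the time and the two ends of this arrow, we obtain
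\[
n(u)\le2+\sum_{x\ne0}\min\Big\{1,\ \frac{Cu^\alpha}{|x|^\alpha}\int_0^un(v)\,n(u-v)\dd v\Big\}\le e^{(\delta/\alpha+o(1))u}.
\]
Since $\alpha>1$, this forces $\delta=0$.
\end{proof}

Counting sequences of arrows, and using that the convolution powers of $J$ satisfy $J^{*j}_x\le C^j(1+|x|)^{-\alpha}$, we also find
\begin{equation}\label{eq:tail}
g_{t,t+u}(x)\le e^{C\Lambda u}(1+|x|)^{-\alpha}.
\end{equation}

\begin{lemma}[Contraction in a positive field]\label{lem:contr}
There is $u_0$, depending on $\beta$ but not on $\omega$, such that $G(t,t+u_0)\le1/2$ whenever the field is at least $h:=h_0/2$ during $[t,t+u_0]$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\nu$ be the Gibbs measure on $\BB(0,R_0)$ with constant field $h$ and exterior spins $-1$. Choose a constant $\ell$ with $2\sum_{|z|>\ell}J_z\le h$. We claim that every $\sigma$ with $\sigma(0)=-1$ has a non-empty set $\Gamma$ of minus sites whose reversal lowers the energy by at least $h|\Gamma|$.

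The field gains $2h|\Gamma|$, so we must bound the loss of interaction energy by $h|\Gamma|$. If there is a run of $\ell$ plus spins on each side of the origin, let $\Gamma$ consist of the minus sites between these runs, and use the choice of $\ell$. Otherwise, let $\Gamma$ consist of all minus sites in the box. Then $|\Gamma|\ge\lfloor R_0/\ell\rfloor$, while the loss is at most $CR_0^{1-s}$. This proves the claim, and hence
\[
\nu(\sigma(0)=-1)\le(1+e^{-\beta h})^{2R_0+1}-1\le\tfrac12\Lambda^{-2K}.
\]

\emph{Step 2.} For each $x$, run the dynamics with constant field $h$ on $\BB(x,R_0)$ during $[t,t+u_*]$, with initial and exterior spins $-1$. Let $S$ be the set of those $x$ for which the final spin at $x$ is $-1$. This finite chain converges to its Gibbs measure, so we can fix $u_*$ such that $\PP(x\in S)\le\Lambda^{-2K}$. Then
\begin{equation}\label{eq:S}
\PP\big(S\cap\BB(x,R_k)\text{ is not $k$-sparse}\big)\le T_k^{-K}\qquad\text{for all }k .
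\end{equation}
This is clear for $k=0$. The events in \eqref{eq:S} are independent for centres more than $4R_k$ apart. Unless $q+1$ such independent events occur with centres in $\BB(x,R_{k+1})$, the set $S\cap\BB(x,R_{k+1})$ is $(k+1)$-sparse. So \eqref{eq:S} follows by induction from \eqref{eq:count}.

\emph{Step 3.} Shift time so that $t+u_*=0$. Take two ordered solutions that differ at time $t$ only at the origin. The lower one is a supersolution both for the constant field $h$ and for zero field. In particular, its minus set at time $0$ is contained in $S$.

Select the square of level $k+1$ centred at $(x,0)$ if $S\cap\BB(x,R_{k+1}/2)$ is not $k$-sparse, or if some $\cP_k(y,iT_k)$ with $|y-x|\le R_{k+1}/2$ and $0\le iT_k\le4T_{k+1}$ fails. This depends only on marks at sites of $\BB(x,R_{k+1})$ and has probability at most $T_{k+1}^4T_k^{-K}$. The selected squares thus form a rare family. We combine it with the family given by the failures of $\cH_j$, $j\ge1$.

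Every discrepancy $(x,u)$ with $u\ge0$ lies in the resulting dust. To see this, let $k\ge0$ be minimal with $u<4T_{k+1}$. Either the square of level $k+1$ centred at $(x,0)$ is selected, or Lemma \ref{lem:pers} applies at level $k$. For $k=0$, the events $\cP_0$ exclude the discrepancy altogether.

A discrepancy at $(x,\rho)$ is therefore joined by a dust path to some $(y,0)$ with $y\in D_0$. By \eqref{eq:pathcond} and \eqref{eq:tail},
\[
G(t,\rho)\le e^{C\Lambda u_*}\sum_y(1+|y|)^{-\alpha(1-\gamma)}\;\Lambda^2\rho^{-A^8}.
\]
The sum converges, since $\alpha(1-\gamma)>1$. Choose $\rho$ large and put $u_0:=u_*+\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dpt}(b)]
Let $t:=-\pi/(3\omega)$. The field is at least $h_0/2$ during the first third of the period $[t,t+2\pi/\omega]$. By Lemmas \ref{lem:growth} and \ref{lem:contr},
\[
G(t,t+2\pi/\omega)\le2^{-\lfloor2\pi/(3\omega u_0)\rfloor}\,e^{o(1/\omega)}<1
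\]
for all sufficiently small $\omega$. By \eqref{eq:influence}, the probability that the solutions started from $\sigma\equiv1$ and $\sigma\equiv-1$ differ at a given site decays exponentially in time. Every solution lies between these two, which gives uniqueness and exponential attraction. The unique periodic state is invariant under spin reversal combined with a shift by half a period. Hence $Q=0$.
\end{proof}

\appendix
\section{The estimate for dust paths}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:path}]
Almost surely, each bounded set meets only finitely many squares of the dust. Among the squares that meet a given dust path, choose a disjoint subfamily greedily, largest squares first. The concentric triples of the chosen squares cover the path, except possibly for its two end points.

Let $C_0$ be the starting cell, and let $C_1$ be a triple that the path visits right after its first point. Given $C_i$, follow the path to its last visit of $C_i$, and let $C_{i+1}$ be a triple that it enters next. We end with a unit cell $C_{n+1}$ that contains the last point. This produces a \emph{chain} $C_0,\dots,C_{n+1}$, with $n\ge0$. Let $z_i$ be the spatial distance between $C_i$ and $C_{i+1}$. The chain has the following properties:
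\begin{enumerate}[(1)]
\item $C_1,\dots,C_n$ are the triples of disjoint squares of the dust, of levels $j_1,\dots,j_n$.
\item Consecutive members of the chain overlap in time.
\item Whenever $z_i\ge1$, the path uses an arrow from $C_i$ to $C_{i+1}$. These arrows occur at strictly decreasing times.
\end{enumerate}

Fix a deterministic chain, together with an assignment of its squares to the two families. Property (1) has probability at most $\prod_iT_{j_i}^{-K/(4A)}$, by the Cauchy--Schwarz inequality. Let $|C_i|$ denote the space-time volume. Applying the bound on the conditional intensities successively in time, we see that (3) has probability at most
\[
\prod_{i=0}^n8\Lambda\,|C_i|\,|C_{i+1}|\,(1+z_i)^{-\alpha}.
\]
The probability of both is at most the first bound to the power $\gamma$ times the second bound to the power $1-\gamma$. Call this product $P$, and give the chain the weight
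\[
\Omega:=\prod_{i=1}^nR_{j_i}^{2A^8}\ \prod_{i=0}^n(1+z_i)^\gamma .
\]

Given $C_i$, the distance $z_i$ and the size of $C_{i+1}$, there are at most $C|C_i||C_{i+1}|$ choices for $C_{i+1}$. Moreover, $|C_i|\le50R_{j_i}^2$ and $\alpha(1-\gamma)-\gamma\ge1+s/4$. Summing over all chains that start in $C_0$, we obtain
\begin{equation}\label{eq:chains}
\sum\Omega P\le C\Lambda\sum_{n\ge0}\Big(C\Lambda\sum_{j\ge1}R_j^{2A^8+8}\,T_j^{-\gamma K/(4A)}\Big)^n\le\Lambda^2,
\end{equation}
because $\gamma K/(4A)\ge60A^{10}$.

It remains to bound $\Omega$ from below. The duration of the path is at most $2+\sum_i6R_{j_i}$, and its displacement is at most $\sum_i6R_{j_i}+\sum_iz_i$. For $n\ge1$ we have $2+\sum_i6R_{j_i}\le\prod_iR_{j_i}^2$. Thus $\Omega\ge\rho^{A^8}$ in case (i), and $\Omega\ge\rho^\gamma$ in case (ii).

In case (iii), either $\sum_i6R_{j_i}\ge\rho$, which again gives $\Omega\ge\rho^{A^8}$, or $\sum_iz_i\ge(A^5-1)\rho$. In the latter case we use that $z_i\le\rho$, so that $\log(1+z_i)\ge(z_i/\rho)\log\rho$ by concavity. Then $\Omega\ge\rho^{\gamma(A^5-1)}\ge\rho^{A^4}$. Now (i)--(iii) follow from \eqref{eq:chains}.

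In the situation of \eqref{eq:pathcond}, all arrows occur after time $0$. Intersecting with $E$ therefore multiplies the bound for (3) by $\PP(E)$. We define $\pi_\rho(x-y)$ as the sum of $P$ over all chains from the cell of $(x,\rho)$ to the cell of $(y,0)$. All of them have $\Omega\ge\rho^{A^8}$, so \eqref{eq:chains} gives the asserted bound on $\sum_z\pi_\rho(z)$.
\end{proof}

\end{document}
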